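# A GENERIC LOWER BOUND FOR MIXING OF SPIN DYNAMICS, WITHOUT REVERSIBILITY OR BOUNDED DEGREE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that almost every single-site Markov chain needs $\Omega(n\log D)$ steps to mix, where $n$ is the number of sites and $D$ is the Hamming diameter of the state space. Here "almost every" refers to small independent holding probabilities at the sites. The updates need not be reversible or local, and the constant does not depend on the graph, the interaction or the number of spins. This proves a generic form of the conjecture of Ding and Peres that the Potts model and proper colorings obey a uniform $\Omega(n\log n)$ bound. For the unperturbed heat-bath dynamics we prove the conjectured bound in relative entropy, with the optimal constant $1/2$. We also obtain logarithmic lower bounds for systematic scan in an arbitrary order and for the Swendsen–Wang dynamics, on every bounded-degree graph with generic couplings.

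## 1. Introduction

Let $V$ be a set of $n$ sites, $Q$ a finite set of spins, and $\Omega\subseteq Q^V$. A *single-site dynamics* picks $v\in V$ uniformly at random and applies a Markov kernel $K_v$ that can alter only the spin at $v$. The heat-bath and Metropolis chains for the Ising model, the Potts model and graph colorings all have this form. An $O(n\log n)$ bound on their mixing time is customarily called optimal, because a much shorter run leaves many sites untouched.

Hayes and Sinclair [8] proved an $\Omega(n\log n)$ lower bound under three hypotheses: the updates are reversible, they are local with respect to a graph, and that graph has bounded degree. Their constant decays with the degree. They also gave chains of unbounded degree that mix in $O(n)$ steps, in which any two configurations differ at only $O(1)$ sites. Ding and Peres [5] used monotonicity to obtain a constant valid on all graphs for the ferromagnetic Ising model. They conjectured analogues for the Potts model and proper colorings, remarking that new ideas would be needed. Sharp results for the Potts model are known in particular geometries, such as the complete graph [4] and the torus at high temperature [15].

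Less is known for other dynamics. Systematic scan is not reversible, and it leaves no site untouched. It needs only $O(\log n)$ sweeps in many regimes [3], and Dyer, Goldberg and Jerrum [6] gave a matching lower bound for colorings of a path. The Swendsen–Wang dynamics is not local. Logarithmic lower bounds for it are known on lattices under spatial mixing conditions [1] and on trees [2].

An example shows what a general argument has to overcome. Give each of $n$ spins in $\{\pm1\}$ a Poisson clock of rate $z$. At the first ring of its clock, flip the spin. At every later ring, replace it by a fair coin. At time 1 the correlation of a spin with its initial value is $e^{-z}(1-z)$. For $z=1$ the configuration is therefore *exactly* uniform, although a fraction $1/e$ of the sites have never been updated. The updated sites have compensated for the others. However, the compensation fails when $z$ is slightly different from 1.

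We prove that such compensation is always fragile. For a vector of *activities* $z\in[0,1]^V$, define
$$P_z=\frac1n\sum_{v\in V}\bigl(z_vK_v+(1-z_v)I\bigr).$$
Thus the chosen site $v$ is left alone with probability $1-z_v$. This modification preserves locality and reversibility, and it preserves any distribution that is invariant under every $K_v$. We write $\|\cdot\|$ for total variation distance.

**Theorem 1.1.** *Let $(K_v)$ be arbitrary single-site kernels on $\Omega$, and let $x,y\in\Omega$ differ at every site of a set $W$ of size $D\ge1$. Let $0<\eta\le1$. Choose $z_v$, $v\in W$, independently and uniformly from $[1-\eta,1]$, and fix the other activities arbitrarily. Put*
$$m=\left\lfloor\frac{\ln D}{4\ln(9/\eta)}\right\rfloor .$$
*Then for every $k\le mn/88$,*
$$\mathbf E_z\Bigl[1-\|P_z^k(x,\cdot)-P_z^k(y,\cdot)\|\Bigr]\le 6e^{-\sqrt D/512}.$$
*In particular, with probability at least $1-10e^{-\sqrt D/512}$, the mixing time of $P_z$ exceeds $mn/88$.*

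For instance, if $D\ge n^{0.01}$, then holding probabilities of at most one percent at $n^{0.01}$ sites already force $\Omega(n\log n)$ steps. Any $\eta=n^{-o(1)}$ gives a superlinear bound. For the models in the Ding–Peres conjecture, the bound holds from any prescribed initial state.

**Corollary 1.2.** *Consider the heat-bath or Metropolis dynamics on any $n$-vertex graph, for the $q$-state Potts model with arbitrary real couplings or for proper $q$-colorings, where $q\ge2$ is arbitrary. Fix $x\in\Omega$, and draw all activities independently and uniformly from $[1-\eta,1]$. With probability $1-o(1)$,*
$$\|P_z^k(x,\cdot)-\pi\|\ge1-\frac1q-o(1)\qquad\text{for all }k\le\frac n{88}\left\lfloor\frac{\ln n}{4\ln(9/\eta)}\right\rfloor .$$
*The error terms depend only on $n$.*

No perturbation is needed if convergence is measured in relative entropy. Let $\tau_{\rm ent}$ be the least $k$ such that $\mathrm{KL}(P^k(x,\cdot)\,\|\,\pi)\le1/8$ for all $x$.

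**Theorem 1.3.** *Let $n\ge2$, and let $\pi$ be any distribution on $Q^V$ whose heat-bath dynamics $P$ is irreducible. Suppose that two independent samples from $\pi$ differ at $\alpha n$ sites on average, with $\alpha>0$. Then*
$$\tau_{\rm ent}\ge\frac{n-1}2\,\ln\frac{\alpha^2n}{4\ln n}.$$

For the Potts model and colorings $\alpha=1-1/q$, so $\tau_{\rm ent}\ge(\frac12-o(1))n\ln n$ uniformly over graphs, couplings and $q$. Independent fair bits attain this constant.

In our last result the dynamics is unmodified and the genericity lies in the model. Given edge weights $y_e>0$, the Potts measure is
$$\pi(\sigma)\propto\prod_{uv\in E}y_{uv}^{\,\mathbf 1\{\sigma(u)\ne\sigma(v)\}} .$$
An edge is ferromagnetic if $y_e<1$ and antiferromagnetic if $y_e>1$.

**Theorem 1.4.** *Fix $q\ge2$, $\Delta\ge1$ and $0<a<b$. There is $c>0$ such that the following holds. Let $G$ have $n$ vertices, with degrees between 1 and $\Delta$, and let the $y_e$ be independent and uniform on $[a,b]$.*

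*(i) Fix any sequence of at most $cn\ln n$ sites, and perform heat-bath updates in that order. With probability $1-o(1)$ over the weights, the laws obtained from the all-1 and all-2 configurations are at distance $1-o(1)$. In particular, a scan in any prescribed order needs $\Omega(\log n)$ sweeps.*

*(ii) If $b<1$, then with probability $1-o(1)$ the Swendsen–Wang dynamics has mixing time at least $c\ln n$.*

We stress what is not proved. Theorems 1.1 and 1.4 hold for almost all parameters. They do not settle the total variation problem at the single point $z\equiv1$, which is the literal form of the Ding–Peres conjecture, or the case of equal edge weights. Section 5.1 shows that the argument for Theorem 1.1 cannot reach $z\equiv1$.

In outline, our plan resembles that of Hayes and Sinclair. They choose many "centers," show that each retains a trace of its initial spin, and detect these traces with a sum of nearly independent terms. The trace survives because its mean is a mixture of exponentials in time (complete monotonicity, which requires reversibility). The terms are nearly independent by disagreement percolation, which requires bounded degree.

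We obtain both properties from the clocks instead. As a function of the *rate* of a center's clock, the law of the process is a Poisson mixture, so it can be extrapolated to rate zero, where the center is frozen. Moreover, the rates of different centers are exactly independent given the history of the process. Extrapolation by polynomial weights is borrowed from the estimation of unseen species [7, 12, 14] and from lossy population recovery [11]. Theorem 1.3 uses complete monotonicity directly.

Section 2 fixes notation and passes to continuous time. Section 3 develops the two ingredients, and Section 4 proves Theorem 1.1 and Corollary 1.2. Section 5 discusses the dependence on $\eta$ and proves Theorems 1.3 and 1.4.

## 2. Preliminaries

### 2.1. Single-site dynamics

A *single-site kernel* at $v$ is a stochastic matrix $K_v$ on $\Omega$ such that $K_v(\sigma,\sigma')=0$ unless $\sigma$ and $\sigma'$ agree off $v$. For an ergodic chain $P$ with stationary distribution $\pi$, the mixing time is
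$$\tau_{\rm mix}=\min\Bigl\{k:\max_x\|P^k(x,\cdot)-\pi\|\le\frac1{2e}\Bigr\}.$$
For a chain that is not ergodic we set $\tau_{\rm mix}=\infty$.

The distance $\|P^k(x,\cdot)-P^k(y,\cdot)\|$ is nonincreasing in $k$. If it exceeds $1/e$, then $\tau_{\rm mix}>k$. This criterion does not refer to $\pi$, so it applies even when the stationary distribution of $P_z$ depends on $z$.

### 2.2. Examples

1. *Systems without hard constraints.* If $\Omega=Q^V$ and $|Q|\ge2$, we may take $D=n$. This covers Potts models and spin glasses, and also non-reversible chains whose stationary distribution is unknown.

2. *Proper colorings.* A cyclic shift of the colors changes every site, so again we may take $D=n$.

3. *The hard-core model.* Comparing a maximum independent set with the empty set, we may take $D$ to be the independence number.

In the *heat-bath* dynamics, $K_v$ resamples $\sigma(v)$ from $\pi$ conditioned on the other spins. It is then an orthogonal projection in $L^2(\pi)$.

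### 2.3. Continuous-time dynamics

Give site $v$ an independent Poisson clock of rate $z_v$, and apply $K_v$ whenever that clock rings. The resulting process $(X_t)$ has transition matrix
$$H_t=\sum_{j\ge0}e^{-nt}\frac{(nt)^j}{j!}P_z^j .$$

**Proposition 2.1.** *If $k\le nt/2$, then*
$$\|P_z^k(x,\cdot)-P_z^k(y,\cdot)\|\ge\|H_t(x,\cdot)-H_t(y,\cdot)\|-e^{-nt/8}.$$
*The same holds with a stationary distribution of $P_z$ in place of the second law on each side.*

*Proof.* The terms with $j<k$ have total weight at most $e^{-nt/8}$, by Chernoff's bound. For $j\ge k$, the distance after $j$ steps is at most the distance after $k$ steps. The triangle inequality completes the proof. □

## 3. Basic ingredients

### 3.1. Extrapolation to a frozen site

The first lemma recovers the value of a polynomial at 0 from its values on an interval.

**Lemma 3.1.** *Let $\theta$ be uniform on $[a,b]$, where $0\le a<b$, and let $m\ge1$. There is a function $\kappa$ such that $\mathbf E[\kappa(\theta)p(\theta)]=p(0)$ for every polynomial $p$ of degree less than $m$, and*
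$$|\kappa|\le m^2\Bigl(\frac{4b}{b-a}\Bigr)^{m-1}\quad\text{on }[a,b].$$

*Proof.* Put $u(\theta)=(2\theta-a-b)/(b-a)$, and let $L_j$ be the Legendre polynomials. The functions $\sqrt{2j+1}\,L_j(u(\theta))$ are orthonormal. Hence
$$\kappa(\theta)=\sum_{j<m}(2j+1)L_j(u(0))L_j(u(\theta))$$
has the reproducing property. We have $|L_j|\le1$ on $[-1,1]$, and $|L_j(u)|\le(2|u|)^j$ for $|u|\ge1$. Since $1\le|u(0)|\le2b/(b-a)$ and $\sum_{j<m}(2j+1)=m^2$, the bound follows. □

We next apply this to the Poisson probabilities $\ell_j(z)=e^{-zt}(zt)^j/j!$. The resulting weight almost annihilates every positive number of rings.

**Lemma 3.2.** *Let $z$ be uniform on $[1-\eta,1]$, let $m\ge1$, and let $t=m/44$. There is a function $w$ with $|w|\le(9/\eta)^m$ such that the numbers $a_j=\mathbf E[w(z)\ell_j(z)]$ satisfy*
$$a_0=1,\qquad\sum_{j\ge1}|a_j|\le\frac18 .$$
*In particular, $\mathbf E\,w(z)\ge7/8$.*

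*Proof.* Take $\kappa$ from Lemma 3.1 and set $w(z)=e^{zt}\kappa(z)$. Since $m^2\le4\cdot2^m$,
$$|w|\le e^{m/44}m^2(4/\eta)^{m-1}\le(8e^{1/44}/\eta)^m\le(9/\eta)^m .$$
We have $a_j=(t^j/j!)\,\mathbf E[\kappa(z)z^j]$. Thus $a_0=1$, and $a_j=0$ for $1\le j<m$.

To bound the remaining terms, expand about the midpoint $z_0=1-\eta/2$. For $i<m$, the reproducing property gives $|\mathbf E[\kappa(z)(z-z_0)^i]|=z_0^i\le1$. For $i\ge m$, the bound on $\kappa$ gives
$$|\mathbf E[\kappa(z)(z-z_0)^i]|\le m^2(4/\eta)^{m-1}(\eta/2)^i\le m^22^{m-1}.$$
The binomial theorem now yields $|\mathbf E[\kappa(z)z^j]|\le m^22^{m-1}2^j$ for every $j$.

For $0<s\le m$ we have $\sum_{j\ge m}s^j/j!\le(es/m)^m$. Therefore
$$\sum_{j\ge m}|a_j|\le m^22^{m-1}\Bigl(\frac{2et}m\Bigr)^m\le m^22^{m-1}8^{-m}=\frac{m^2}{2\cdot4^m}\le\frac18 .$$
Finally, $\mathbf E\,w=\sum_ja_j$ because $\sum_j\ell_j=1$. □

### 3.2. Independence given the history

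The next lemma takes the place of disagreement percolation. It imposes no limit on how information spreads between sites.

**Lemma 3.3.** *Let $\theta=(\theta_i)_{i\in I}$ be independent random variables. Let $\mathcal T$ be a discrete random variable whose conditional law factorizes as*
$$\mathbf{Pr}(\mathcal T=\tau\mid\theta)=c(\tau)\prod_{i\in I}\ell_{i,\tau}(\theta_i),\tag{1}$$
*with nonnegative factors. Let $w_i=w_i(\theta_i)$ satisfy $|w_i|\le B$, and define*
$$b_i(\tau)=\frac{\mathbf E[w_i\,\ell_{i,\tau}(\theta_i)]}{\mathbf E[\ell_{i,\tau}(\theta_i)]}.$$
*Then $|b_i|\le B$. Moreover, for any $\{0,1\}$-valued functions $Y_i$ of $\mathcal T$, any $s>0$ and either choice of sign,*
$$\mathbf{Pr}\Bigl(\pm\sum_i\bigl(w_i-b_i(\mathcal T)\bigr)Y_i\ge s\Bigr)\le\exp\Bigl(-\frac{s^2}{2|I|B^2}\Bigr).$$

*Proof.* By Bayes' rule and (1), the $\theta_i$ are independent given $\mathcal T$, and $b_i(\mathcal T)=\mathbf E[w_i\mid\mathcal T]$. Given $\mathcal T$, the $Y_i$ are constants. Apply Hoeffding's inequality conditionally. □

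A test that distinguishes two laws may depend on the parameters of the chain. We record this in the form we will use.

**Observation 3.4.** *Let $\mu_\theta,\mu'_\theta$ be distributions on $\Omega$ depending on a random parameter $\theta$. Given $\theta$, draw $X\sim\mu_\theta$ and $X'\sim\mu'_\theta$. For any function $T$ and threshold $s$,*
$$\mathbf E\bigl[1-\|\mu_\theta-\mu'_\theta\|\bigr]\le\mathbf{Pr}(T(\theta,X)>s)+\mathbf{Pr}(T(\theta,X')\le s).$$

*Proof.* For fixed $\theta$, evaluate both distributions on $\{\sigma:T(\theta,\sigma)\le s\}$. Then average over $\theta$. □

## 4. Main result

Let $W$, $D$ and $m$ be as in Theorem 1.1. We may assume $m\ge1$, since otherwise $k=0$. Set $t=m/44$, take $w$ from Lemma 3.2, and write $w_v=w(z_v)$ for $v\in W$. By the choice of $m$,
$$|w_v|\le B:=D^{1/4}.$$
Put $\delta=e^{-\sqrt D/512}$. Probabilities below include the choice of $z$.

### 4.1. Proof of Theorem 1.1

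The main estimate says that the weights $w_v$ nearly cancel the contribution of all updated sites, whatever the update rule has done with them.

**Lemma 4.1.** *Start $(X_t)$ from a fixed configuration. For $v\in W$, let $Y_v\in\{0,1\}$ be a function of $X_t(v)$ that vanishes when $X_t(v)=X_0(v)$. Then*
$$\mathbf{Pr}\Bigl(\sum_{v\in W}w_vY_v>\frac D4\Bigr)\le2\delta .$$

*Proof.* Let $N_v$ be the number of rings at $v$ by time $t$, and let $\mathcal T=((N_v)_{v\in W},X_t)$. Given these counts, the ring times in $W$ are independent and uniform on $[0,t]$. The kernels $K_v$ do not involve $z$. Hence the conditional law of $X_t$ given the counts does not depend on $(z_v)_{v\in W}$, and (1) holds with factors $\ell_{N_v}(z_v)$.

In the notation of Lemma 3.3, $b_v=b(N_v)$, where $b(j)=a_j/\mathbf{Pr}(N_v=j)$. That lemma gives
$$\mathbf{Pr}\Bigl(\sum_v(w_v-b(N_v))Y_v\ge\frac D{16}\Bigr)\le\exp\Bigl(-\frac D{512B^2}\Bigr)=\delta.\tag{2}$$

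If $N_v=0$, then $v$ still has its initial spin, so $Y_v=0$. Consequently
$$\sum_vb(N_v)Y_v\le\sum_v|b(N_v)|\mathbf 1\{N_v\ge1\}.$$
The summands on the right are independent and lie in $[0,B]$. Each has mean $\sum_{j\ge1}|a_j|\le1/8$. By Hoeffding's inequality, their sum exceeds $3D/16$ with probability at most $\delta$. Combining this with (2) proves the lemma. □

We now distinguish the two initial states with the statistic
$$T(z,\sigma)=\sum_{v\in W}w_v\mathbf 1\{\sigma(v)\ne x(v)\}.$$
If $X_0=x$, Lemma 4.1 shows that $T(z,X_t)\le D/4$ except with probability $2\delta$.

If $X_0=y$, write
$$T(z,X_t)=\sum_{v\in W}w_v-\sum_{v\in W}w_v\mathbf 1\{X_t(v)=x(v)\}.$$
The first sum has mean at least $7D/8$. By Hoeffding's inequality, it is at least $13D/16$ except with probability $\delta$. Since $y(v)\ne x(v)$ on $W$, Lemma 4.1 applies to the second sum, which is therefore at most $D/4$ except with probability $2\delta$. Thus $T(z,X_t)\ge9D/16$ except with probability $3\delta$.

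Observation 3.4, with threshold $D/2$, gives
$$\mathbf E_z\bigl[1-\|H_t(x,\cdot)-H_t(y,\cdot)\|\bigr]\le5\delta .$$
Now $nt/2=mn/88$ and $e^{-nt/8}\le e^{-n/352}\le\delta$. Proposition 2.1 therefore yields the bound $6\delta$ in discrete time.

By Markov's inequality, the distance at $k=\lfloor mn/88\rfloor$ is at most $1/e$ with probability at most $6\delta/(1-1/e)<10\delta$. This completes the proof. □

### 4.2. Proof of Corollary 1.2

Take $W=V$, so $D=n$, and use the same statistic $T$. From $x$, we again have $T(z,X_t)\le n/4$ except with probability $2\delta$.

The distribution $\pi$ is stationary for every $P_z$, and does not depend on $z$. Let $A$ be the set of configurations that differ from $x$ at no fewer than $2n/5$ sites. For any $\sigma$, the numbers of agreements between $x$ and the $q$ cyclic color shifts of $\sigma$ add up to $n$. At most one of these shifts therefore lies outside $A$. Since $\pi$ is invariant under the shifts, $\pi(A)\ge1-1/q$.

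For fixed $\sigma\in A$, the mean of $T(z,\sigma)$ is at least
$$\frac78\cdot\frac{2n}5>\frac n4+\frac n{16}.$$
By Hoeffding's inequality, $T(z,\sigma)>n/4$ except with probability $\delta$.

For each $z$, evaluate $H_t(x,\cdot)$ and $\pi$ on the event $\{T(z,\cdot)>n/4\}$. This gives
$$\|H_t(x,\cdot)-\pi\|\ge1-\frac1q-\varepsilon(z),$$
where
$$\varepsilon(z)=\pi\{\sigma\in A:T(z,\sigma)\le n/4\}+H_t\bigl(x,\{T(z,\cdot)>n/4\}\bigr).$$
We have shown that $\mathbf E\,\varepsilon(z)\le3\delta$. Markov's inequality and Proposition 2.1 finish the proof. □

## 5. Unperturbed dynamics and other variations

### 5.1. The dependence on $\eta$

The proof of Lemma 4.1 used only two facts about the process. A spin changes only when its clock rings, and the process depends on $z$ only through the rings. The continuous-time bound of order $\log D/\log(9/\eta)$ thus holds for algorithms with unlimited memory. For this class it has the right order.

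**Proposition 5.1.** *For every $m\ge1$ there is an update rule on $\{\pm1\}^V$, using the initial spins and a counter at each site, with the following property. For every initial state and every $z\in[1-\eta,1]^V$, the law at time $m$ is within $n\eta^m/2$ of uniform.*

*Proof.* Let
$$c_j=\frac{(-1)^j\,m!}{(m-j)!\,m^j}\quad(0\le j\le m),\qquad c_j=0\quad(j>m).$$
Then $c_0=1$ and $|c_j|\le1$. At the $j$th ring at $v$, set the spin to $X_0(v)$ times a fresh random sign of mean $c_j$. The spins at time $m$ are independent, and
$$\mathbf E[X_m(v)X_0(v)]=e^{-z_vm}\sum_jc_j\frac{(z_vm)^j}{j!}=e^{-z_vm}(1-z_v)^m .$$
Each spin is therefore within $\eta^m/2$ of uniform. Sum over the sites. □

The case $m=1$ is the example in the Introduction. A lower bound at $z\equiv1$ must therefore use more than these two facts.

### 5.2. Relative entropy

At $z\equiv1$ we use reversibility through complete monotonicity, as in [8].

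*Proof of Theorem 1.3.* The heat-bath chain $P$ is an average of orthogonal projections, so its spectrum lies in $[0,1]$. If $g$ depends only on $\sigma(v)$, then $K_ug=g$ for $u\ne v$. Hence $\langle g,Pg\rangle_\pi\ge(1-1/n)\|g\|_\pi^2$. Jensen's inequality for the spectral measure of $g$ gives
$$\langle g,P^kg\rangle_\pi\ge(1-1/n)^k\|g\|_\pi^2 .$$

Apply this to $g=\mathbf 1\{\sigma(v)=s\}-\pi(\sigma(v)=s)$, and sum over sites $v$ and spins $s$. The squared norms add up to $\alpha n$. With $f_x(\sigma)=\#\{v:\sigma(v)=x(v)\}$, the left sides add up to $\sum_x\pi(x)(P^kf_x(x)-\pi f_x)$. So, for $k=\tau_{\rm ent}$, some $x$ satisfies
$$P^kf_x(x)-\pi f_x\ge\alpha n\,e^{-k/(n-1)}.\tag{3}$$

Let $R$ be the inverse spectral gap of $P$. By Pinsker's inequality, the total variation distance at time $k$ is at most $1/4$ from every start. The standard bound $t_{\rm mix}(\varepsilon)\ge(R-1)\ln(1/2\varepsilon)$ [10, Chapter 12] gives $R\le1+k/\ln2$. We may assume $k\le n\ln n$, and then $R\le3n\ln n$.

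We next recall the Gromov–Milman and Aida–Stroock argument for exponential concentration (see [9]). Put $M(\lambda)=\pi\bigl(e^{\lambda(f_x-\pi f_x)}\bigr)$. One step changes $f_x$ by at most 1, so the Poincaré inequality for $e^{\lambda(f_x-\pi f_x)/2}$ gives
$$M(\lambda)-M(\lambda/2)^2\le\frac{R\lambda^2}4M(\lambda).$$
Iterate this from $\lambda=R^{-1/2}$. Since $2^j\ln M(2^{-j}\lambda)\to0$,
$$\ln M(\lambda)\le-\sum_{j\ge0}2^j\ln(1-4^{-j-1})\le\frac23 .$$
The variational inequality for relative entropy now gives
$$\lambda\bigl(P^kf_x(x)-\pi f_x\bigr)\le\frac18+\frac23<1 .$$
Together with (3), this yields $\alpha ne^{-k/(n-1)}\le\sqrt R\le2\sqrt{n\ln n}$. Rearranging proves the theorem. □

### 5.3. Systematic scan

Here we extrapolate in an edge weight. At $y_e=0$, the endpoints of a monochromatic edge $e$ hold each other frozen. Constants in the rest of the paper depend only on $q,\Delta,a,b$.

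*Proof of Theorem 1.4(i).* Let the sequence have length $k\ge1$, and put $s=\lceil8\Delta k/n\rceil$. The graph has a matching of size at least $n/(4\Delta)$. At most $n/(8\Delta)$ of its edges receive more than $s$ updates at their endpoints. Discard these, leaving a matching $M$ with $|M|\ge n/(8\Delta)$. Condition on all weights outside $M$.

Let $e=uv\in M$ and $y=y_e$. An update at $u$ produces color $r$ with probability
$$\frac{y^{\mathbf 1\{r\ne\sigma(v)\}}\,U_r/U_{\sigma(v)}}{1+\rho y},\qquad \rho=\sum_{r'\ne\sigma(v)}\frac{U_{r'}}{U_{\sigma(v)}},$$
where $U_r$ is the weight that the other edges at $u$ give to color $r$. These other edges are not in $M$. As the endpoint and the colors of its neighbors vary, $\rho$ ranges over a set $\mathcal R_e$ of at most $2q^\Delta$ positive numbers, all bounded by a constant.

Let $\mathcal T$ be the whole trajectory. Each update involves at most one edge of $M$, so (1) holds. The factor for $e$ is
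$$\ell_e(y)=\frac{y^{j_e}}{\prod_i(1+\rho_iy)}.$$
The product runs over the at most $s$ updates at the endpoints of $e$. The exponent $j_e$ counts those updates at which the new color differs from the color of the other endpoint.

Define $F_e(y)=\prod_{\rho\in\mathcal R_e}(1+\rho y)^s$. Both $F_e$ and $F_e\ell_e$ are polynomials of degree at most $2sq^\Delta$. Take $\kappa$ from Lemma 3.1 with $m=2sq^\Delta+1$, and set $w_e=\kappa(y_e)F_e(y_e)$. For a constant $C$,
$$|w_e|\le C^s,\qquad\mathbf E\,w_e=F_e(0)=1,\qquad\mathbf E[w_e\ell_e]=\ell_e(0).$$
In particular, $b_e=0$ whenever $j_e\ge1$. If $c$ is small enough and $n$ is large, then $C^s\le n^{1/4}$.

Choose an endpoint $u_e$ of each $e\in M$, and let
$$T=\sum_{e\in M}w_e\mathbf 1\{X_k(u_e)\ne1\}.$$
From a monochromatic start, the first change of color at either endpoint of $e$ contributes to $j_e$. Hence $b_e=0$ whenever $X_k(u_e)\ne X_0(u_e)$.

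From the all-1 start, Lemma 3.3 therefore gives $T\le|M|/4$ with probability $1-e^{-\Omega(\sqrt n)}$. From the all-2 start, the same lemma gives
$$\sum_ew_e\mathbf 1\{X_k(u_e)=1\}\le|M|/4,$$
while Hoeffding's inequality gives $\sum_ew_e\ge7|M|/8$. Both hold with probability $1-e^{-\Omega(\sqrt n)}$, and together they imply $T\ge5|M|/8$. Observation 3.4 and Markov's inequality complete the proof. □

### 5.4. Swendsen–Wang dynamics

One step of this dynamics [13] can be realized as follows. Every edge $e$ tosses a coin that shows "cut" with probability $y_e$, and every vertex draws a uniform color. Retain the monochromatic edges that are not cut. Each resulting component takes the color drawn by its first vertex, in some fixed order.

*Proof of Theorem 1.4(ii).* Choose greedily an induced matching $M$ with $|M|\ge n/(4\Delta^2)$, and condition on the weights outside $M$. Run $t=\lfloor c\ln n\rfloor$ steps, and let $\mathcal T$ record all coins and color draws. Then (1) holds with
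$$\ell_e(y)=y^{j_e}(1-y)^{t-j_e},$$
where $j_e$ is the number of cuts of $e$.

Take $w_e=\kappa(y_e)$, with $\kappa$ from Lemma 3.1 for $m=t+1$. Then $|w_e|\le B:=C^{t+1}$ for a constant $C$, and
$$b_e=\frac{\mathbf 1\{j_e=0\}}{\mathbf E(1-y_e)^t}\ge\mathbf 1\{j_e=0\}.$$
Let $Y_e$ indicate that $e$ is bichromatic at time $t$, and put $T=\sum_ew_eY_e$.

From a monochromatic start, an edge that is never cut remains monochromatic. Hence $\sum_eb_eY_e=0$.

Now start with every edge of $M$ bichromatic. Let $A_e$ be the event that, at each of the $t$ steps:

- $e$ is not cut;
- every other edge meeting $e$ is cut;
- the endpoints of $e$ draw different colors.

On $A_e$, both endpoints form singleton components at every step, so $b_eY_e\ge1$. Since $M$ is induced, the events $A_e$ are independent. Each has probability at least $\gamma^t$, where $\gamma=(1-b)a^{2\Delta}/2$.

Choose $c$ so that $\gamma^t\ge n^{-1/10}$ and $B\le n^{1/10}$ for large $n$. All the $b_e$ are nonnegative, so Chernoff's bound gives $\sum_eb_eY_e>\gamma^t|M|/2$ with probability $1-o(1)$.

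For either start, Lemma 3.3 shows that $T$ is within $\gamma^t|M|/4$ of $\sum_eb_eY_e$, except with probability
$$2\exp\Bigl(-\frac{\gamma^{2t}|M|}{32B^2}\Bigr)=o(1).$$
Apply Observation 3.4 with threshold $\gamma^t|M|/4$. With probability $1-o(1)$ over the weights, the two laws at time $t$ are at distance $1-o(1)$, and so $\tau_{\rm mix}>t$. □
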